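\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{A short proof of $(k,C)$-acylindrical accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weidmann's bound on the number of edges of a $(k,C)$-acylindrical splitting of a finitely generated group. It rests on a truncated Euler characteristic and a single type of fold.
\end{abstract}

\section*{Introduction}

Rank is additive under free products by Grushko's theorem \cite{G}, so a group with $n$ generators has at most $n$ non-trivial factors in any free decomposition. For finitely generated groups this bound has two classical extensions to splittings with non-trivial edge groups.

\medskip\noindent 1) P.~Linnell \cite{L} bounded the size of reduced splittings over finite groups of bounded order. M.~Dunwoody reproved this by folding \cite{Du2}, and he showed that the bound on the order is needed \cite{Du1}.

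\medskip\noindent 2) Z.~Sela \cite{S} bounded the size of splittings in which long segments of the Bass--Serre tree have trivial stabilizer. R.~Weidmann \cite{W1} found a bound that is linear in the rank. For finitely presented groups T.~Delzant \cite{De} allowed these stabilizers to be finite of bounded order.

\medskip In \cite{W2} Weidmann proved a common generalization of the theorems of Linnell and Sela. The purpose of this note is to give a simpler proof of it.

\medskip Let $\mathbb A$ be a graph of groups with underlying graph $A$, fundamental group $G$ and Bass--Serre tree $T$. Edges are unoriented, and $\#EA$ is their number. The \emph{projective length} of a segment of $T$ is the number of $G$-orbits of edges that occur in it. For $C\ge 1$ we call $\mathbb A$ \emph{$(k,C)$-acylindrical} if no subgroup of order greater than $C$ fixes pointwise a segment of projective length greater than $k$. We call $\mathbb A$ \emph{minimal} if $T$ has no proper invariant subtree, and \emph{weakly reduced} if at each vertex of valence $2$ at least one of the two boundary monomorphisms is not onto.

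\begin{Theorem}[Weidmann]\label{main}
Let $k\ge1$ and let $\mathbb A$ be a minimal, weakly reduced, $(k,C)$-acylindrical graph of groups whose fundamental group has finite rank $n\ge 1$. Then
$$\#EA\le (2k+1)\cdot 2^{\lfloor\log_2C\rfloor}\cdot(n-1)\le (2k+1)\cdot C\cdot (n-1).$$
\end{Theorem}

The proof in \cite{W2} follows a folding sequence and maintains a forest of compressible edges, similar to the compressing forests of \cite{Du2}. This forest has to be rebuilt after every fold, which leads to nineteen cases for the folds of type A alone. M.~Hill \cite{H} later extended the theorem to families of subgroups of finite height by following ``forests of influence'' through a folding sequence.

\medskip We also fold, in the tradition of J.~Stallings \cite{St}, M.~Bestvina and M.~Feighn \cite{BF} and Dunwoody. Weighting an edge inversely to the order of its group goes back to \cite{L} and \cite{Du2}. From \cite{W2} we take the rounding of these weights to powers of $2$, the idea of taming, and the shape of the complexity, namely a number of edges of $A$ plus $2k+1$ times a sum of weights.

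\medskip The simplification has two sources. First, we subtract the weights of the vertices from those of the edges. This gives a truncated form of the usual Euler characteristic of a graph of finite groups, in which compressible edges cancel by themselves, so they need not be recorded. All that we remember about a vertex with a large group is one subtree of $T$ that this group preserves. Second, we only fold an edge onto an edge that lies in another orbit and whose stabilizer contains its own. Such a fold enlarges no edge group, and its analysis has two cases. Nothing is used beyond elementary Bass--Serre theory \cite{Se}.

\medskip Section~\ref{foldings} describes the fold, and Section~\ref{proof} contains the proof of Theorem~\ref{main}.

\section{Foldings}\label{foldings}

Let $G$ act minimally and without inversions on a tree $T$. A \emph{$T$-graph} is a connected graph $X$, possibly with multiple edges, on which $G$ acts with finitely many orbits of vertices and edges, together with an equivariant graph morphism $f:X\to T$ that sends edges to edges. The stabilizer $G_e$ of an edge $e$ of $X$ fixes both ends of $e$, since $T$ has no inversions. We use two operations on $T$-graphs.

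\medskip\noindent{\bf Sprouting.} Let $x$ be a vertex of $X$, let $\varepsilon$ be an edge of $T$ at $f(x)$, and put $H=G_x\cap G_\varepsilon$. For every coset $gH$ add a new vertex and a new edge that joins it to $gx$, and map this edge to $g\varepsilon$. The new edge at $x$ that corresponds to the coset $H$ has stabilizer $H$, and so has its new end.

\medskip\noindent{\bf Folding.} Let $e_1$ and $e_2$ be edges that join a vertex $x$ to vertices $y_1$ and $y_2$, possibly equal. Suppose that
$$f(e_1)=f(e_2),\qquad G_{e_1}\le G_{e_2},\qquad Ge_1\ne Ge_2 .$$
To \emph{fold $e_1$ onto $e_2$} is to identify $gy_1$ with $gy_2$ for all $g\in G$ and then to delete the orbit of $e_1$. The result is connected, because after the identification $ge_1$ has the same ends as $ge_2$. It is therefore a $T$-graph. The remaining edges keep their stabilizers, as do the vertices outside $Gy_1\cup Gy_2$.

\medskip These two operations suffice, in the following sense.

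\begin{Lemma}\label{available}
Let $f:X\to T$ be a $T$-graph.
\begin{enumerate}
\item If $f$ is not an isomorphism, then two distinct edges with a common vertex have the same image.
\item If $e,e'$ are two such edges, then either $e'$ can be folded onto $e$, or we can sprout an edge whose stabilizer properly contains $G_e$ and fold $e$ onto it.
\end{enumerate}
\end{Lemma}

\noindent{\em Proof.} (1) If there are no such edges, then $f$ sends reduced paths to reduced paths. As $X$ is connected and $T$ is a tree, $f$ is injective. Its image is an invariant subtree, so it is all of $T$.

(2) Let $x$ be the common vertex, $\varepsilon$ the common image and $H=G_x\cap G_\varepsilon$. Then $H$ contains $G_e$ and $G_{e'}$. If $G_e\ne H$, sprout an edge at $x$ over $\varepsilon$ and fold $e$ onto it. If $G_e=H$, then $G_{e'}\le G_e$. Moreover $e$ and $e'$ lie in different orbits: an element carrying $e$ to $e'$ would fix $\varepsilon$, hence $f(x)$, hence $x$, and so would lie in $H=G_e$. Thus $e'$ can be folded onto $e$.\hfill$\Box$

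\section{Proof of the theorem}\label{proof}

Let $\mathbb A$, $G$, $T$ and $n$ be as in Theorem~\ref{main}. The graph $A=G\backslash T$ is finite, because $G$ is finitely generated and $T$ is minimal. If $G$ is cyclic, then $T$ is either a point or a line on which $G$ acts freely, and the second case is not weakly reduced. So $n\ge2$ as soon as $A$ has an edge, and the theorem holds if $\#EA\le1$. From now on we assume that $\#EA\ge2$.

\medskip Call a subgroup $H\le G$ \emph{small} if $|H|\le C$ and \emph{large} otherwise. If $H$ is small, let its \emph{weight} $w(H)$ be the greatest power of $2$ with $w(H)|H|\le C$. If $H$ is large, put $w(H)=0$. Thus small groups have positive integer weight, $w(1)=2^{\lfloor\log_2C\rfloor}$, and Lagrange's theorem gives
\begin{equation}\label{half}
w(K)\le \tfrac12\,w(H)\quad\hbox{whenever $H$ is a proper subgroup of $K$.}
\end{equation}
Vertices and edges inherit their weight, and the words small and large, from their stabilizers. Note that both ends of a large edge are large. For a $T$-graph $X$ let $w(EX)$ and $w(VX)$ be the sums of the weights of the edges and of the vertices, taking one from each orbit, and put
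$$\beta(X)=w(EX)-w(VX).$$

A \emph{decoration} of $X$ consists of an invariant subforest $F\subset T$ that contains all vertices of $T$, and an equivariant map $r$ from $VX$ to the set of components of $F$, such that
\begin{enumerate}
\item[(D1)] $f(v)\in r(v)$ for every small vertex $v$;
\item[(D2)] $r(u)=r(v)$ whenever $u$ and $v$ are joined by a large edge.
\end{enumerate}
One should think of $F$ as the part of $T$ that has already been counted. Writing $\|F\|$ for the number of orbits of edges in $F$, we define the \emph{complexity} of the decorated $T$-graph to be
$$c=\|F\|+(2k+1)\,\beta(X).$$

For $v\in VX$ let the \emph{bridge} $b(v)$ be the shortest segment of $T$ from $f(v)$ to $r(v)$. Then $b(gv)=gb(v)$. The group $G_v$ fixes $f(v)$ and preserves the subtree $r(v)$, so it fixes $b(v)$ pointwise. Hence:
\begin{equation}\label{bridge}
\hbox{$b(v)$ is a point if $v$ is small, and has projective length $\le k$ if $v$ is large.}
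\end{equation}
This is our only use of acylindricity.

\medskip We begin with the $T$-graph given by the identity map of $T$.

\begin{Lemma}\label{count}
Every decoration of $T$ itself has complexity at least $\#EA$.
\end{Lemma}

\noindent{\em Proof.} Let $U$ be the union of $F$, the small edges of $T$, and the bridges of the ends of the small edges. If $[u,v]$ is any edge of $T$, then $r(u)$ and $r(v)$ lie in the same component of $U$. Indeed they are equal if the edge is large, and they are connected by $b(u)\cup[u,v]\cup b(v)$ if it is small. So a single component of $U$ contains all the subtrees $r(v)$. This component is invariant, and minimality gives $U=T$. By (\ref{bridge}) it follows that
\begin{equation}\label{cover}
\#EA\le\|F\|+\sum_{e}\bigl(1+k\,\ell(e)\bigr),
\end{equation}
where $e$ runs over the small edges of $A$ and $\ell(e)\in\{0,1,2\}$ is the number of large ends of $e$. Here and below a loop has two ends.

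It remains to compare this sum with $\beta(T)$. For a vertex $v$ of $A$ let $s(v)$ be the sum of the weights of the edges at $v$, loops being counted twice. By (\ref{half}) each term is at least $w(v)$, and at least $2w(v)$ if the boundary monomorphism is not onto. If $v$ has valence at least $2$, then $s(v)\ge3w(v)$ because $\mathbb A$ is weakly reduced. If $v$ is a leaf, then $s(v)\ge2w(v)$ because $\mathbb A$ is minimal. Thus $w(v)\le\theta(v)s(v)$, where $\theta(v)=0$ for large vertices, $\theta(v)=\frac12$ for small leaves and $\theta(v)=\frac13$ for all other vertices. Summing over $v$ gives
$$\beta(T)\ge\sum_e w(e)\bigl(1-\theta(u_e)-\theta(v_e)\bigr),$$
where $e$ again runs over the small edges of $A$ and has ends $u_e,v_e$.

The term of $e$ is at least $\frac13(1+\ell(e))$. If neither end is a small leaf, this holds because $w(e)\ge1$ and the bracket equals $\frac13(1+\ell(e))$. If $v_e$, say, is a small leaf, then $w(e)\ge2$, and $u_e$ is not a leaf since $\#EA\ge2$. The term is then at least $1-2\theta(u_e)$, which is $\frac13$ if $\ell(e)=0$ and $1$ if $\ell(e)=1$.

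Finally, for $k\ge1$ and $\ell\le2$ we have
$$\tfrac13(2k+1)(1+\ell)-(1+k\ell)=\tfrac13(k-1)(2-\ell)\ge0 .$$
So the sum in (\ref{cover}) is at most $(2k+1)\beta(T)$.\hfill$\Box$

\medskip It is therefore enough to find a decoration of $T$ of complexity at most $(2k+1)w(1)(n-1)$. We start from a Cayley graph.

\begin{Lemma}\label{start}
Some decorated $T$-graph has complexity $(2k+1)w(1)(n-1)$.
\end{Lemma}

\noindent{\em Proof.} Choose generators $g_1,\dots,g_n$ of $G$, a vertex $t$ of $T$, and edge paths $p_i$ of positive length, not necessarily reduced, from $t$ to $g_it$. Take the Cayley graph, which has one edge from $g$ to $gg_i$ for each pair $(g,i)$. Subdivide that edge and map it onto $gp_i$. This gives a $T$-graph $X$ on which $G$ acts freely. The quotient is a subdivided wedge of $n$ circles, so $\beta(X)=w(1)(n-1)$. There are no large edges, so we can take $F=VT$ and $r(v)=\{f(v)\}$.\hfill$\Box$

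\medskip Call a decorated $T$-graph \emph{tame} if no two distinct large edges with a common vertex have the same image in $T$.

\begin{Lemma}\label{tame}
Every decorated $T$-graph can be replaced by a tame one with the same values of $c$ and $w(EX)$.
\end{Lemma}

\noindent{\em Proof.} For a large edge $e$ let $r(e)$ be the common value of $r$ on its ends. Identify two large vertices, or two large edges, whenever both $f$ and $r$ agree on them. This is equivariant and respects incidence, so the quotient is a $T$-graph, and $F$ and $r$ decorate it. Large vertices and edges stay large, while the small ones and their stabilizers are unchanged. Hence $c$ and $w(EX)$ are unchanged. Large edges of the quotient with a common vertex have the same value of $r$, so they coincide if they have the same image.\hfill$\Box$

\medskip The next lemma is the heart of the proof.

\begin{Lemma}\label{fold}
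Let $X$ be a decorated $T$-graph of complexity $c$. Let $X'$ be obtained from $X$ by sprouting, or by folding a small edge onto another edge. Then $X'$ has a decoration of complexity at most $c$.
\end{Lemma}

\noindent{\em Proof.} Sprouting adds one orbit of edges and one orbit of vertices of the same weight, so $\beta$ does not change. We keep $F$. If $y$ is a new vertex and $x$ is its neighbour, we put $r(y)=r(x)$ if $y$ is large, and we let $r(y)$ be the component containing $f(y)$ if $y$ is small. This is a decoration of complexity $c$.

Now suppose that a small edge $e_1$ is folded onto $e_2$, with notation as in Section~\ref{foldings}, and put $m=w(e_1)\ge1$. Deleting the orbit of $e_1$ lowers the complexity by $(2k+1)m$. We must show that identifying $y_1$ with $y_2$ raises it by at most this amount. Note that both $G_{y_1}$ and $G_{y_2}$ contain $G_{e_1}$.

\smallskip\noindent{\em Case 1: $y_1$ and $y_2$ lie in different orbits, and $G_{y_i}=G_{e_1}$ for some $i$.} Let $j$ be the other index. As $G_{y_i}\le G_{y_j}$, the identification just removes the orbit of $y_i$ and reattaches the edges at $gy_i$ to $gy_j$. No other stabilizer changes. The reattached edges are small because $y_i$ is, so $F$ and the restriction of $r$ form a decoration. The complexity rises by $(2k+1)w(y_i)=(2k+1)m$.

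\smallskip\noindent{\em Case 2: otherwise.} Let $F'$ be the union of $F$ and all translates of $b(y_1)$ and $b(y_2)$, and let $r'(v)$ be the component of $F'$ that contains $r(v)$. Both $r'(y_1)$ and $r'(y_2)$ contain the vertex $f(y_1)=f(y_2)$, so they are equal and $r'$ descends to $X'$. Condition (D1) holds because a small vertex of $X'$ has only small preimages. Condition (D2) holds because edge stabilizers have not changed.

Consider the one or two orbits $Gy_i$. By (\ref{bridge}), a large one adds at most $k$ to $\|F\|$ and removes nothing from $w(VX)$. A small one adds nothing to $\|F\|$ and removes at most $w(y_i)$ from $w(VX)$. So each of these orbits raises the complexity by at most
$$(2k+1)\max\{\tfrac12,\,w(y_i)\}.$$
If there is one orbit, this is at most $(2k+1)m$, because $w(y_i)\le m$ and $m\ge1$. If there are two, then both groups $G_{y_i}$ properly contain $G_{e_1}$, as we are not in Case~1. By (\ref{half}) each orbit then raises the complexity by at most $(2k+1)m/2$.\hfill$\Box$

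\medskip\noindent{\em Proof of Theorem~\ref{main}.} By Lemma~\ref{start} there are decorated $T$-graphs of complexity at most $(2k+1)w(1)(n-1)$. Among them choose one, $f:X\to T$, for which the non-negative integer $w(EX)$ is least. By Lemma~\ref{tame} we may assume that it is tame.

Suppose that $f$ is not an isomorphism. By Lemma~\ref{available}(1) there are distinct edges $e,e'$ with a common vertex and the same image. By tameness one of them, say $e$, is small. Now apply Lemma~\ref{available}(2). If $e'$ can be folded onto $e$, then $e'$ is small too, and this fold lowers $w(EX)$ by $w(e')>0$. Otherwise we sprout an edge, of weight at most $w(e)/2$ by (\ref{half}), and fold $e$ onto it. This lowers $w(EX)$ by at least $w(e)/2>0$. In both cases Lemma~\ref{fold} decorates the new $T$-graph without raising the complexity, which contradicts the choice of $X$.

So $f$ is an isomorphism, and Lemma~\ref{count} gives
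$$\#EA\le(2k+1)\,w(1)\,(n-1)=(2k+1)\cdot2^{\lfloor\log_2C\rfloor}\cdot(n-1).\eqno\Box$$

\end{document}
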